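# Sharp Multiscale Clustering of Nonparametric Regression Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each of $n$ time series of length $T$ follows a nonparametric regression model, and that the series fall into groups with a common regression curve. Existing multiscale methods recover the groups when the curves are far apart compared with the estimation error of a single series. We determine how far apart they have to be. For Hölder curves separated in supremum norm, we find the minimax threshold for exact recovery, including its constant. It depends on the smallest group size and has two regimes. The threshold is attained by a polynomial-time multiscale procedure which is not told the smoothness, the number of groups or their sizes. If the groups are large, the procedure succeeds at separations where no test can tell two individual series apart. The theory allows for random design, fixed effects, serial dependence and heteroskedastic errors with finitely many moments.

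## 1 Introduction

This paper studies the limits of clustering in the panel model
$$Y_{it}=m_i(X_{it})+\alpha_i+\gamma_t+\varepsilon_{it},\qquad 1\le i\le n,\quad 1\le t\le T.\tag{1.1}$$
The index set $\{1,\dots,n\}$ is divided into groups $G_1,\dots,G_{K_0}$, and $m_i=g_k$ for $i\in G_k$. The task is to recover the partition $\mathcal G=\{G_1,\dots,G_{K_0}\}$ without error when neither $K_0$ nor the curves $g_k$ are known.

Vogt and Linton (2017) approached this problem by thresholding distances between kernel estimators, and Chen (2019) used hierarchical clustering in a related time-varying coefficient model. The work closest to ours is Vogt and Linton (2020), cited as VL below with the numbering of its arXiv version. VL remove the bandwidth by comparing each pair of series through a multiscale distance. Their Theorem 6.1 bounds these distances within and between groups, and this gives consistency for fixed curves. Their Section 9.3 covers curves that approach each other, provided that the separation is of larger order than
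$$\sqrt{\log(nT)/(Th_{\max})}+h_{\max}^2.\tag{1.2}$$
Here $h_{\max}$ is the largest bandwidth, and the best choice of it makes (1.2) of order $(\log T/T)^{2/5}$. Khismatullina and Vogt (2022) developed a multiscale test with familywise error control, and a clustering method based on it, for time trends and fixed $n$.

These results give sufficient conditions only. They also rest on pairwise comparisons, which do not exploit that all members of a group deviate from another group at the same place.

Our main result identifies the exact boundary. Let the curves be $\beta$-Hölder with constant $L$, let every group have at least $M$ members, and let $v$ bound the ratio of error variance to design density. Under the conditions of Section 5, the critical separation in supremum norm is
$$\rho^*=(2L)^{\frac1{2\beta+1}}\Big(\frac{v\Lambda}{A_\beta T}\Big)^{\frac{\beta}{2\beta+1}},\qquad \Lambda=\max\Big\{8\log n,\ \frac{4\log T}{(2\beta+1)M}\Big\},\tag{1.3}$$
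where $A_\beta$ is defined in (5.2). Our estimator recovers $\mathcal G$ at separation $(1+\delta)\rho^*$, and no estimator does so at $(1-\delta)\rho^*$. The first term of $\Lambda$ is the cost of classifying $n$ series. The second is the cost of finding where the curves differ. Only the larger of the two has to be paid.

Parts of (1.3) are known from other problems. The constant $A_\beta$ occurs in sharp supremum-norm testing of a single curve (Lepski and Tsybakov, 2000; Dümbgen and Spokoiny, 2001). The term $8\log n$ is the low-dimensional recovery threshold for Gaussian mixtures with a known number of components (Ndaoud, 2022; Chen and Yang, 2021). Butucea, Ingster and Suslina (2015) obtain a threshold in the form of a maximum for locating a submatrix of known size against a zero background. Chan and Walther (2015) pool multiscale scans over many sequences to detect aligned signals. In our problem there is no known background, the groups may be arbitrarily unbalanced, and the curves may differ slightly at many places besides the one where they are separated. We are not aware of an earlier sharp recovery threshold for (1.1), even with independent Gaussian errors.

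Section 2 specifies the model. Sections 3 and 4 construct the estimator, Section 5 states the results, and Section 6 discusses their scope. All proofs are in the Supplement.

## 2 The model

### 2.1 The time series and their group structure

We observe $(Y_{it},X_{it})$ from (1.1), with $X_{it}\in[0,1]$ and $\mathbb E[\varepsilon_{it}|X_{it}]=0$. The fixed effects $\alpha_i$ and $\gamma_t$ are arbitrary random variables. We write $f_i$ for the density of $X_{it}$ and put $\sigma_i^2(x)=\mathbb E[\varepsilon_{it}^2|X_{it}=x]$. Limits refer to $T\to\infty$. The number $n\ge2$, the groups, the curves and the distributions may all change with $T$.

### 2.2 Identification and removal of the fixed effects

A constant can be moved between $m_i$ and $\alpha_i$, so we normalize $\int_0^1m_i(x)\,dx=0$. This constraint does not involve $f_i$, and the densities may therefore differ within a group. Subtracting the average of the other series gives
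$$Y^*_{it}:=Y_{it}-\frac1{n-1}\sum_{j\ne i}Y_{jt}=a_i+m_i(X_{it})+U_{it},\tag{2.1}$$
where $a_i$ does not depend on $t$ and
$$U_{it}=\varepsilon_{it}-\frac1{n-1}\sum_{j\ne i}\{\varepsilon_{jt}+m_j(X_{jt})-\mathbb Em_j(X_{jt})\}.$$
The local noise level is $v_i(x)=\mathbb E[U_{it}^2|X_{it}=x]/f_i(x)$. Under the conditions of Section 5, it equals $\sigma_i^2(x)/f_i(x)+O(1/n)$.

## 3 The multiscale statistics

Let $\omega=\omega_T\le\log T$ be integers tending to infinity, as slowly as desired. Set
$$D=\lceil\log T\rceil,\qquad\lambda=\sqrt{\log D},\qquad\pi_T=\omega^2\lambda.$$

**Step 1: locations, scales and kernels.** Let $\mathcal K_T$ be a set of at most $D$ functions on $[0,1]$, each with $L_2$-norm $1$ and with supremum norm and total variation at most $D$. We require these sets to increase with $T$ and to have a dense union in the unit sphere of $L_2[0,1]$. For example, enumerate the normalized rational step functions and keep the admissible ones among the first $D$. A family of kernels was used for adaptation to the smoothness in testing by Rohde (2008).

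A *probe* is a triple $p=(x,h,K)$ with
$$h=h_{\max}(1+1/D)^{-j}\ge h_{\min}\ \ (j\in\mathbb N_0),\qquad x\in(h/D)\mathbb N_0,\quad x+h\le1,\qquad K\in\mathcal K_T.$$
Its *window* is $I_p=[x,x+h)$. We write
$$g[p]=\int_0^1K(u)g(x+hu)\,du,\qquad w_p=\log(1/h),\qquad v(p)=\max_i\sup_{I_p}v_i.$$
Our conditions imply $h_{\min}\ge1/T$ for large $T$, so $w_p\le D$ and there are at most $2D^2$ scales. Sort the probes by scale, by kernel and by the residue of $xD/h$ modulo $D$. This gives at most $2D^4$ classes, each with pairwise disjoint windows. In particular,
$$\sum_pe^{-w_p}\le2D^4.\tag{3.1}$$

**Step 2: time blocks.** Divide $\{1,\dots,T\}$ into a main block, numbered $0$, followed by validation blocks $1,\dots,\omega$. Each validation block has length $\lfloor T/\omega^2\rfloor$ and is preceded by an unused gap of length $\lceil\sqrt T\rceil$. Denote the length of block $s$ by $T_s$. Then $T_0/T\to1$.

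**Step 3: local statistics.** Divide $I_p$ into $q=\lceil(Th)^{1/3}\rceil$ equal bins $I_{p,b}$, and use the weights $\kappa_b=\int_{(b-1)/q}^{b/q}K$ of Gasser and Müller (1979). Let $N^s_{ib}$ be the number of times $t$ in block $s$ with $X_{it}\in I_{p,b}$, and let $\bar Y^s_{ib}$ be the average of $Y_{it}^*$ over these times. Let $\hat a_i^s$ be the value of $\sum_b\kappa_b\bar Y_{ib}^s$ for the auxiliary triple $p_\circ$ given by $x=0$, $h=1$ and $K\equiv1$. Define
$$Z_i^s(p)=\frac{\sum_b\kappa_b(\bar Y^s_{ib}-\hat a_i^s)}{\hat\nu(p)},\qquad \hat\nu(p)^2=\max_i\sum_b\frac{\kappa_b^2}{(N^0_{ib})^2}\sum_{t\le T_0:\,X_{it}\in I_{p,b}}(Y^*_{it}-\bar Y^0_{ib})^2.$$
For an empty bin, we take $\bar Y^s_{ib}$ to be the average over the whole block and omit the bin from $\hat\nu$. If $\hat\nu(p)=0$, we put $Z_i^s(p)=0$. The fixed effects cancel exactly in $Z_i^s(p)$.

## 4 Estimation of the unknown groups and their number

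The algorithm starts from $S=\{1,\dots,n\}$ and splits sets recursively. It selects probes on the main block and examines them again on the validation blocks. This follows the screen-and-clean idea of Wasserman and Roeder (2009).

### 4.1 Screening the probes

Given $S$ and $p$, let $Z_r^+$ and $Z_r^-$ be the $r$-th largest and the $r$-th smallest of the values $Z_i^0(p)$, $i\in S$. We define a list $\mathcal A(S)$ of probes as follows.

If $|S|\le2D^2$, then $p$ is listed when, for some $1\le r\le\min\{D,|S|/2\}$,
$$Z_r^+-Z_r^->\sqrt{4w_p/r}+\omega\pi_T.\tag{4.1}$$
If $|S|>2D^2$, put $r_S=\lceil|S|/(2D)\rceil$. Then $p$ is listed when, for some $1\le r\le D$,
$$\max\{Z_r^+-Z_{r_S}^-,\ Z_{r_S}^+-Z_r^-\}>\sqrt{2\log n+2w_p/r}+\omega\pi_T.\tag{4.2}$$
The term $w_p$ is the scale correction of Dümbgen and Spokoiny (2001). It is divided by $r$ because $r$ series have to deviate in the same window.

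### 4.2 Splitting a set

If $\mathcal A(S)$ is empty, $S$ is declared a cluster. Otherwise we build a graph on $S$.

**Long lists.** Suppose that $\mathcal A(S)$ contains $D$ probes with pairwise disjoint windows. Select such a set $\mathcal A'(S)$ greedily, in the order of the right endpoints. Join $i$ and $j$ if
$$D^{-1}\sum_{p\in\mathcal A'(S)}|Z_i^1(p)-Z_j^1(p)|\le\pi_T.$$

**Short lists.** In the remaining case, $|\mathcal A(S)|\le2D^5$ by Step 1. Write $\|z\|_S=\max_{p\in\mathcal A(S)}|z(p)|$. Initially all members of $S$ are unassigned. In rounds $s=1,\dots,\omega$, do the following.

1. The $D^7$ smallest unassigned indices, or all of them if there are fewer, become *leaders*. Each leader $i$ is assigned to itself and has the *profile* $(Z_i^s(p))_{p\in\mathcal A(S)}$.
2. Every other unassigned $j$ is assigned to the first leader $i$ of this round, if there is one, that satisfies
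$$\|Z_j^0-Z_i^s\|_S\le\sqrt{2\log n}+\pi_T.\tag{4.3}$$

Join two series if the profiles of their leaders are within $\pi_T$ of each other in $\|\cdot\|_S$.

In both cases, split $S$ into a largest connected component and its complement, and apply the procedure to each part. If the graph is connected or some series is left unassigned, declare $S$ a cluster instead.

The resulting partition is $\widehat{\mathcal G}$, and $\widehat K_0=|\widehat{\mathcal G}|$. Fewer than $2n$ sets are visited, so the running time is polynomial in $n$ and $T$.

## 5 Theoretical results

We use the following conditions, with constants $c_0,C_0>0$ and $\theta>2$ that do not depend on $T$.

- **(C1)** The processes $\{(X_{it},\varepsilon_{it})\}_t$ are independent across $i$. Each is strictly stationary, with strong mixing coefficient at most $C_0e^{-c_0k}$ at lag $k$.
- **(C2)** Each $f_i$ is $C_0$-Lipschitz and satisfies $c_0\le f_i\le C_0$ on $[0,1]$. For $t\ne t'$, the pair $(X_{it},X_{it'})$ has a density bounded by $C_0$.
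- **(C3)** For all $i$ and $x$, $\sigma_i^2(x)\ge c_0$ and $\mathbb E[|\varepsilon_{it}|^\theta|X_{it}=x]\le C_0$.
- **(C4)** $K_0\le C_0$, and $|g_k(x)-g_k(x')|\le C_0|x-x'|^{1/2}$ for all $k,x,x'$.
- **(C5)** $h_{\min}\le h_{\max}\le C_0T^{-c_0}$ and $(nT)^{1/\theta}\le C_0T^{-c_0}\sqrt{Th_{\min}}$.

**Remark 5.1.** These conditions are implied by those of Theorem 6.1 in VL. We need $\theta>2$ instead of $\theta>4$. We do not need homoskedastic errors, differentiable curves, or equal densities and variances within groups.

The first theorem gives a recovery condition for each pair of groups. Let $n_{kl}=\min\{|G_k|,|G_l|\}$ and
$$\Gamma_{kl}(p)=\max\{8\log n,\ 4w_p/n_{kl}\}.$$

**Theorem 5.1.** *Assume (C1)–(C5) and fix $\delta>0$. Suppose that for each pair $k\ne l$ there is a probe $p=p_{kl}=(x,h,K)$ with*
$$\sqrt{\frac{Th}{v(p)}}\ \big|g_k[p]-g_l[p]\big|\ \ge\ (1+\delta)\sqrt{\Gamma_{kl}(p)}+3\omega\pi_T.\tag{5.1}$$
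*Then $\mathbb P(\widehat{\mathcal G}=\mathcal G)\to1$. In particular, $\mathbb P(\widehat K_0=K_0)\to1$.*

The term $\omega\pi_T$ exceeds $\sqrt{\log\log T}$ only by an arbitrarily slowly growing factor. Different pairs may be separated on different scales, and $n$ may be bounded. For fixed distinct curves, the left-hand side of (5.1) is of order $\sqrt{Th_{\max}}$ at a suitable probe, so the condition holds automatically.

We turn to optimality. For $\beta>0$ and $d=\lceil\beta\rceil-1$, let
$$[g]_\beta=\sup_{x\ne x'}\frac{|g^{(d)}(x)-g^{(d)}(x')|}{|x-x'|^{\beta-d}},\qquad A_\beta=\inf\Big\{\int_{\mathbb R}\psi^2:\ [\psi]_\beta\le1,\ \psi(0)\ge1\Big\}.\tag{5.2}$$
For $\beta\le1$, the minimizer is $(1-|u|^\beta)_+$ and $A_\beta=4\beta^2/\{(\beta+1)(2\beta+1)\}$.

Fix $\beta\ge1/2$, constants $L,v>0$, and a compact interval $J\subset(0,1)$ of positive length. Let $M=M_T$ be integers with $1\le M\le n/3$. Denote by $\mathcal M(\rho)$ the class of models that satisfy (C1)–(C4) and
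$$\sigma_i^2/f_i\le v,\qquad[g_k]_\beta\le L,\qquad|G_k|\ge M,\qquad\sup_J|g_k-g_l|\ge\rho\quad(k\ne l).$$
We take $C_0\ge\max\{3,L\}$, with $c_0$ small and $C_0$ large enough to admit independent uniform regressors and independent $N(0,v)$ errors.

**Theorem 5.2.** *Let $n\to\infty$ with $\log n=O(\log T)$. Define $\rho^*$ and $\Lambda$ by (1.3), and fix $\delta\in(0,1)$.*

*(a) Suppose that (C5) holds, that $h_{\min}\ll(\Lambda/T)^{1/(2\beta+1)}\ll h_{\max}$, and that $\omega^6\log\log T\ll\Lambda$. Then*
$$\sup_{\mathcal M((1+\delta)\rho^*)}\mathbb P(\widehat{\mathcal G}\ne\mathcal G)\to0.$$

*(b) With the infimum taken over all estimators,*
$$\liminf_{T\to\infty}\ \inf_{\widetilde{\mathcal G}}\ \sup_{\mathcal M((1-\delta)\rho^*)}\mathbb P(\widetilde{\mathcal G}\ne\mathcal G)\ge\frac12.$$
*If $\Lambda=8\log n$ for all large $T$, this limit equals $1$.*

Here $a\ll b$ means $a=o(b)$.

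**Remark 5.2.**

(i) The estimator does not use $\beta$, $L$, $v$, $M$ or $K_0$. It attains the sharp constant simultaneously for all classes that meet the conditions of (a). With $\omega=\lceil\log\log T\rceil$, the last of these conditions holds whenever $n$ grows polynomially in $T$ or $M$ is bounded.

(ii) For $\beta=2$, a known constant replaces the diverging factor required by (1.2), and $h_{\max}$ need not be tuned. VL assume Lipschitz second derivatives, that is, $\beta=3$. In that case the exponent improves from $2/5$ to $3/7$.

(iii) If $n\ge T^{1/(4\beta+2)}$, then $\Lambda=8\log n$ for all group sizes. The lower bound in this regime uses two known curves. Hence not knowing the curves or their number costs nothing to first order, even if some groups are singletons.

(iv) If $M\to\infty$ and $\log n\ll\log T$, then $\rho^*\ll(\log T/T)^{\beta/(2\beta+1)}$. Case 2 of Section S.5, with $M=1$, shows that two series on their own cannot be reliably compared at such a separation. The whole partition is nevertheless recovered under (a).

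## 6 Extensions and limitations

VL normalize the curves by $\mathbb Em_i(X_{it})=0$. Theorem 5.1 also holds under that convention if $\hat a_i^s$ is replaced by the average of $Y_{it}^*$ over block $s$. The proof uses $\hat a_i^s$ only through (S.5), which for this average follows from (S.1) and (S.2). Theorem 5.1 thus covers every model to which their Theorem 6.1 applies.

As in that theorem, the number of groups is bounded. We make no claim about the threshold for growing $K_0$. Since $M\le n/3$, the quantity $\Lambda$ is always at least of order $\log\log T$, and the boundary case $\Lambda\asymp\log\log T$ is not covered by Theorem 5.2(a). The sharp constant concerns separation in the interior of $[0,1]$, although Theorem 5.1 also applies to windows at the endpoints. Finally, the powers of $D$ and $\omega$ in the algorithm were chosen for the asymptotic analysis and have not been calibrated for moderate samples.

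---

# Supplement

Sections S.1 and S.2 provide deviation bounds. Section S.3 proves Theorem 5.1, and Sections S.4 and S.5 prove Theorem 5.2.

Throughout, $T$ is sufficiently large. The positive constants $c$ and $C$ may change from line to line, but do not depend on $T$ or on any index. We write $A\lesssim B$ for $A\le D^CB$, and "w.h.p." for "with probability tending to one". Conditions (C1)–(C5) are in force in Sections S.1–S.3. They imply $n\le T^C$ and $Th_{\min}\ge T^c$, so the number of probes is polynomial in $T$.

## S.1 General results for mixing variables

The vector process $(X_{it},\varepsilon_{it})_{i\le n}$ has mixing coefficients $\alpha(k)\le nC_0e^{-c_0k}$. Indeed, mixing coefficients are subadditive over independent components (Bradley, 2005, Theorem 5.1).

The first lemma uses the blocking argument that also underlies Proposition S.1 of VL. We take blocks of unequal length in order to retain the Gaussian constant.

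**Lemma S.1.** *For $N\le T$ consecutive times $t$, let $V_t$ be a centred function of $(X_{it},\varepsilon_{it})_{i\le n}$ with $|V_t|\le B$. Suppose that every sum of $k\le D^8$ consecutive terms has variance at most $k\varsigma^2$. Then, for $0<y\le D^3$,*
$$\mathbb P\Big(\Big|\sum_tV_t\Big|>(1+D^{-2})\sqrt{2N\varsigma^2y}+2D^{11}B\Big)\le5e^{-y}.$$

**Proof.** Cut the times into segments of alternating lengths $D^8$ and $D^4$, starting with a long one. The last segment may be incomplete. The short segments have total length at most $ND^{-4}$.

We use Theorem 3 of Bradley (1983). Let $W$ be a bounded real variable whose mixing coefficient with a given random vector is $\alpha$, and let $0<\mu\le\|W\|_\infty$. On an enlarged probability space, there is then a copy $W^*$ of $W$, independent of that vector, with
$$\mathbb P(|W-W^*|>\mu)\le18(\|W\|_\infty/\mu)^{1/2}\alpha.$$
Apply this successively to the sums over the long segments, with $\mu=\|W\|_\infty/T$, and separately to the sums over the short ones. Each family is replaced by independent copies. The total error is at most $B$, outside an event of probability at most $18T^{3/2}\alpha(D^4)\le e^{-D^3}$.

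For independent centred variables bounded by $B'$, with total variance at most $V$, Bernstein's inequality states that the absolute sum exceeds $\sqrt{2Vy}+B'y/3$ with probability at most $2e^{-y}$ (Boucheron et al., 2013, Theorem 2.10). Applying it to both families proves the lemma. ∎

For stationary summands we may always take $\varsigma^2=D^8\operatorname{Var}V_t$. With $y=D^2$, this shows that w.h.p.
$$\Big|\sum_tV_t\Big|\lesssim\sqrt{T\operatorname{Var}V_t}+B,\tag{S.1}$$
simultaneously for any polynomial number of such sums.

**Lemma S.2.** *Let $s\ge1$. Let $R$ be a function of the variables $(X_{it},\varepsilon_{it})$ in blocks $0,\dots,s-1$, with at most $\exp(D^C)$ possible values. For each value $r$, let $F_r$ be an event determined by block $s$. Then $\mathbb P(F_R)\le\max_r\mathbb P(F_r)+o(1)$.*

**Proof.** Sum the bound $\mathbb P(R=r,F_r)\le\mathbb P(R=r)\mathbb P(F_r)+\alpha(\lceil\sqrt T\rceil)$ over $r$. ∎

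## S.2 Auxiliary results on the multiscale statistics

By (C1), (C3), (C4) and Minkowski's inequality,
$$\mathbb E[U_{it}|X_{it}]=0,\qquad\mathbb E[U_{it}^2|X_{it}]\ge c_0,\qquad\mathbb E[|U_{it}|^\theta|X_{it}]\le C.$$
Put $\tau=D(nT)^{1/\theta}$, so that $\tau/\sqrt{Th_{\min}}=O(T^{-c})$. Define
$$r_i(x)=\mathbb E[U_{it}1(|U_{it}|\le\tau)|X_{it}=x],\qquad\tilde U_{it}=U_{it}1(|U_{it}|\le\tau)-r_i(X_{it}).$$
Markov's inequality gives $\mathbb P(\max_{i,t}|U_{it}|>\tau)\le CD^{-\theta}$. Thus, w.h.p., for all $i$ and $t$,
$$U_{it}=\tilde U_{it}+r_i(X_{it}),\qquad|r_i|\le C\tau^{1-\theta}\le CT^{-1/2}.\tag{S.2}$$
The variable $\tilde U_{it}$ is bounded by $2\tau$. Given $X_{it}$, it is centred and has a bounded $\theta$-th moment. Moreover,
$$0\le\mathbb E[U_{it}^2-\tilde U_{it}^2|X_{it}]\le CT^{-c}.$$

For a probe $p$, let $P_{ib}=\mathbb P(X_{it}\in I_{p,b})$ and $\phi_{ip}=\sum_b\kappa_b1_{I_{p,b}}/P_{ib}$. Then $|\phi_{ip}|\le CDh^{-1}1_{I_p}$. Define
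$$Q_i^s(p)=\frac1{T_s}\sum_{t\text{ in block }s}\phi_{ip}(X_{it})\tilde U_{it},\qquad\nu(p)^2=\frac1{T_0}\max_i\mathbb E[\phi_{ip}(X_{it})^2U_{it}^2],$$
$$\xi_i^s(p)=\frac{Q_i^s(p)}{\nu(p)},\qquad\mu_i(p)=\frac{m_i[p]}{\hat\nu(p)},\qquad\zeta_i^s(p)=Z_i^s(p)-\mu_i(p).$$
The centre $\mu_i(p)$ is random, but it is the same for all members of a group and for all blocks.

**Lemma S.3.** *W.h.p., uniformly in $i$, $s$ and $p$,*
$$|\zeta_i^s(p)-\xi_i^s(p)|\le1\qquad\text{and}\qquad0<\hat\nu(p)^2\le(1+o(1))\frac{v(p)}{Th}.$$

**Proof.** Write $H=Th$, so that $q\asymp H^{1/3}$ and $TP_{ib}\asymp H^{2/3}$. In parts (a) and (b) we also allow $p=p_\circ$.

*(a) Bin averages.* Let $\bar m_{ib}$ be the Lebesgue average of $m_i$ over $I_{p,b}$, and let $m_{ib}=\mathbb E[m_i(X_{it})|X_{it}\in I_{p,b}]$. On a bin, $m_i$ oscillates by at most $C(h/q)^{1/2}$ and $f_i$ by at most $Ch/q$. Since $m_i-\bar m_{ib}$ integrates to zero over the bin,
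$$|m_{ib}-\bar m_{ib}|\le C(h/q)^{3/2}.$$
Let $\sum'$ denote summation over the times in block $s$ with $X_{it}\in I_{p,b}$. By (S.1),
$$\Big|\frac{N^s_{ib}}{T_sP_{ib}}-1\Big|\lesssim H^{-1/3},\qquad\Big|{\sum}'\tilde U_{it}\Big|\lesssim H^{1/3}+\tau,\qquad\Big|{\sum}'\{m_i(X_{it})-m_{ib}\}\Big|\lesssim\Big(\frac hq\Big)^{1/2}H^{1/3}.$$
Combining these bounds with (2.1) and (S.2), we obtain
$$\Big|\bar Y^s_{ib}-a_i-\bar m_{ib}-\frac{\sum'\tilde U_{it}}{T_sP_{ib}}\Big|\lesssim\frac{\eta_p}{\sqrt H},\qquad\eta_p=h^{1/2}+H^{-1/6}+\tau H^{-1/2}.\tag{S.3}$$

*(b) Weighted sums.* Let $\bar K$ equal $q\kappa_b$ on the $b$-th subinterval of $[0,1]$. Then $\|K-\bar K\|_1\le D/q$, and $K-\bar K$ integrates to zero on each subinterval. Hence
$$\Big|\sum_b\kappa_b\bar m_{ib}-m_i[p]\Big|\le C(h/q)^{1/2}D/q\lesssim(h/H)^{1/2}.$$
As $\sum_b|\kappa_b|\le1$, it follows that
$$\Big|\sum_b\kappa_b(\bar Y_{ib}^s-a_i)-m_i[p]-Q_i^s(p)\Big|\lesssim\frac{\eta_p}{\sqrt H}.\tag{S.4}$$
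Also, $|Q_i^s(p)|\lesssim H^{-1/2}$ by (S.1). For $p=p_\circ$ we have $m_i[p]=0$ and $\eta_p\le C$, which gives
$$|\hat a_i^s-a_i|\lesssim T^{-1/2}.\tag{S.5}$$
Since $T^{-1/2}=(h/H)^{1/2}$, the bound (S.4) remains true with $\hat a_i^s$ in place of $a_i$. For probes, $\eta_p=O(T^{-c})$.

*(c) The population variance.* We have
$$h\,\mathbb E[\phi_{ip}^2U_{it}^2]=h\sum_b\kappa_b^2P_{ib}^{-2}\int_{I_{p,b}}v_if_i^2.$$
Here $\int_{I_{p,b}}f_i^2=(1+O(h))P_{ib}^2\,q/h$. Further, $q\sum_b\kappa_b^2=1-\|K-\bar K\|_2^2$ lies in $[1-2D^2/q,1]$. Therefore
$$c\le T_0h\,\nu(p)^2\le(1+Ch)v(p)\le C.\tag{S.6}$$

*(d) The estimated variance.* By (S.2), (S.3) and the bounds in (a), each residual $Y_{it}^*-\bar Y_{ib}^0$ equals $\tilde U_{it}+O(T^{-c})$. So the $i$-th term in the maximum defining $T_0h\,\hat\nu(p)^2$ is
$$(1+O(T^{-c}))\frac h{T_0}\sum_{t\le T_0}\phi_{ip}(X_{it})^2\{\tilde U_{it}+O(T^{-c})\}^2.$$
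The bound on the bin counts gives $(h/T_0)\sum_t\phi_{ip}(X_{it})^2\le C$.

The nonnegative variables $h\phi_{ip}^2\tilde U_{it}^2/T_0$ are $\lesssim\tau^2/H$ and have mean $O(1/T)$. Their variance is thus $\lesssim\tau^2/(HT)$. By (S.1), their sum is $h\,\mathbb E[\phi_{ip}^2U_{it}^2]+O(T^{-c})$. The Cauchy–Schwarz inequality and (S.6) now yield $\hat\nu(p)/\nu(p)=1+O(T^{-c})$.

Together with (b) and (S.6), this proves both claims. ∎

**Lemma S.4.** *Consider $r\le2D$ pairs $(i_j,p_j)$, any two of which have different series or disjoint windows. For any signs $z_j\in\{-1,1\}$ and $0<y\le D^3$,*
$$\mathbb P\Big(\Big|\sum_{j=1}^rz_j\xi^s_{i_j}(p_j)\Big|>\sqrt{T_0/T_s}\,\big(\sqrt{2ry}+3\big)\Big)\le5e^{-y}.$$

**Proof.** Put $W_{jt}=\phi_{i_jp_j}(X_{i_jt})\tilde U_{i_jt}/\{\sqrt{T_0}\,\nu(p_j)\}$. This variable is centred and has variance at most $1$. If $h_j$ is the scale of $p_j$, then (S.6) gives
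$$|W_{jt}|\le CDh_j^{-1/2}|\tilde U_{i_jt}|\,1(X_{i_jt}\in I_{p_j}).$$
For $(j,t)\ne(j',t')$, both indicators equal one with probability at most $Ch_jh_{j'}$. This follows from independence if the series differ, from (C2) if the series agree and the times differ, and from disjointness otherwise.

Hölder's inequality with exponents $\theta$, $\theta$ and $\theta/(\theta-2)$ now gives
$$\mathbb E|W_{jt}W_{j't'}|\le CD^2(h_jh_{j'})^{-\frac12+\frac1\theta+1-\frac2\theta}=O(T^{-c}).$$
Thus Lemma S.1 applies to $V_t=\sum_jz_jW_{jt}$, with $\varsigma^2=r+O(T^{-c})$ and $B/\sqrt{T_s}=O(T^{-c})$. The sum in the statement equals $(\sqrt{T_0}/T_s)\sum_tV_t$. Since $D^{-2}\sqrt{2ry}\le2$, the claim follows. ∎

## S.3 Proof of Theorem 5.1

Let $\mathcal S$ be the collection of nonempty unions of true groups. It is deterministic and has bounded cardinality. The construction of Section 4 can be applied to each $S\in\mathcal S$, whether or not the algorithm visits it.

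**Lemma S.5.** *W.h.p., the following statements hold for all $S\in\mathcal S$, all probes $p$ and all $1\le r\le D$.*

*(E1) Fewer than $r$ series satisfy $\zeta_i^0(p)>\sqrt{2\log n+2w_p/r}+C\lambda$. The same holds for $-\zeta_i^0(p)$.*

*(E2) If $|S|\le2D^2$, the averages of $\zeta_i^0(p)$ over any two disjoint $r$-element subsets of $S$ differ by at most $\sqrt{4w_p/r}+C\lambda$.*

*(E3) If $|S|>2D^2$, fewer than $r_S$ members of $S$ satisfy $\zeta_i^0(p)>C\lambda$. The same holds for $-\zeta_i^0(p)$.*

*(E4) At each $p_{kl}$, all series satisfy $|\zeta_i^0(p_{kl})|\le\sqrt{2\log n}+C\lambda$. In each group $G$, at least $\max\{\min(|G|,D),|G|/2\}$ members satisfy $|\zeta_i^0(p_{kl})|\le C\lambda$.*

*(E5) If $\mathcal A(S)$ is long, then $D^{-1}\sum_{p\in\mathcal A'(S)}|\zeta_i^1(p)|\le C\omega$ for all $i$.*

*(E6) If $\mathcal A(S)$ is short, every leader $i$ of a round $s\le K_0+1$ satisfies $\|\zeta_i^s\|_S\le C\omega\lambda$.*

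**Proof.** By Lemma S.3, it suffices to prove the statements for $\xi$ in place of $\zeta$. We apply Lemma S.4. All values of $y$ below are at most $D^3$, and $\sqrt{T_0/T_s}\le2\omega$.

For (E1), take $y=r\log n+w_p+6\log D$. If $r$ series exceed the stated level, so does their average. There are at most $n^r$ sets of $r$ series. By (3.1), the total failure probability is at most $5D\sum_pe^{-w_p}D^{-6}\le10/D$.

For (E2), use $2r$ signed terms and $y=2r\log(2D^2)+w_p+6\log D$. There are at most $(2D^2)^{2r}$ pairs of subsets, so the same union bound applies.

For (E3), take $y=D\log(2eD)+w_p+6\log D$, so that $\sqrt{2y/D}=O(\lambda)$. Any $D$ given series all exceed $C\lambda$ with probability at most $5e^{-y}$. If $r_S$ members of $S$ exceed this level, then at least $\binom{r_S}D$ subsets of size $D$ do. By Markov's inequality, this has probability at most
$$5e^{-y}\binom{|S|}D\Big/\binom{r_S}D\le5e^{-y}(e|S|/r_S)^D\le5e^{-w_p}D^{-6}.$$
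Now sum over $p$.

For the first part of (E4), use single terms with $y=\log n+\log D$. For the second part, take $y=2\log D$, so that each series violates the bound with probability at most $5D^{-2}$. A union bound handles the first $\min(|G|,D)$ members of $G$. Markov's inequality shows that w.h.p. at most half of $G$ violates the bound.

For (E5), first fix $D$ probes with disjoint windows. Take $y=\log n+2D$, and a union bound over the $n$ series and the $2^D$ sign vectors. Since $y=O(D)$, the statement fails with probability at most $5\cdot2^De^{-2D}$. Lemma S.2 transfers this to $\mathcal A'(S)$, which is determined by block $0$.

For (E6), first fix at most $2D^{12}$ pairs $(i,p)$. Single terms with $y=13\log D$ give a failure probability of at most $10/D$. The list and the leaders of round $s$ are determined by blocks $0,\dots,s-1$, and they have at most $\exp(D^9)$ possible values. Lemma S.2 again applies. ∎

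The rest of the proof is deterministic, on the events of Lemmas S.3 and S.5. We repeatedly use $\omega\lambda\ll\pi_T\ll\omega\pi_T$. Write $\mu_{(k)}$ for the common value of $\mu_i$ on $G_k$. By (5.1) and Lemma S.3,
$$|\mu_{(k)}(p_{kl})-\mu_{(l)}(p_{kl})|\ge\sqrt{\Gamma_{kl}(p_{kl})}+2\omega\pi_T.\tag{S.7}$$
Fix $S\in\mathcal S$. Call a group $G_k\subseteq S$ *dominant* if $|G_k|\ge|S|/D$. A largest group in $S$ is dominant.

**Step 1: every listed probe carries signal.** We claim that
$$\max_{i\in S}\mu_i(p)-\min_{i\in S}\mu_i(p)\ge\omega\pi_T/2\qquad\text{for all }p\in\mathcal A(S).\tag{S.8}$$
If $|S|\le2D^2$, apply (E2) to the $r$ largest and the $r$ smallest observations in (4.1). If $|S|>2D^2$, then (E1) and (E3) give
$$Z_r^+\le\max_{i\in S}\mu_i(p)+\sqrt{2\log n+2w_p/r}+C\lambda,\qquad Z_{r_S}^-\ge\min_{i\in S}\mu_i(p)-C\lambda,$$
and symmetric bounds for $Z_r^-$ and $Z^+_{r_S}$. Inserting these into (4.2) proves (S.8). In particular, $\mathcal A(S)$ is empty if $S$ is a single group.

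**Step 2: $p_{kl}$ is listed whenever $G_k$ is dominant and $G_l$ is another group in $S$.** Put $p=p_{kl}$, $\Gamma=\Gamma_{kl}(p)$ and $r=\min\{n_{kl},D\}$. Since $w_p\le D$, we have $w_p/r\le w_p/n_{kl}+1$. Consequently,
$$4w_p/r\le\Gamma+4,\qquad2\log n+2w_p/r\le\tfrac34\Gamma+2.$$
The right-hand sides of (4.1) and (4.2) are therefore at most $\sqrt\Gamma+2+\omega\pi_T$.

By symmetry, assume that $\mu_{(l)}(p)>\mu_{(k)}(p)$. Statement (E4) gives
$$Z_r^+\ge\mu_{(l)}(p)-C\lambda,\qquad Z_r^-\le\mu_{(k)}(p)+C\lambda.$$
If $|S|>2D^2$, it also gives $Z_{r_S}^-\le\mu_{(k)}(p)+C\lambda$, because $|G_k|/2\ge|S|/(2D)$. Note also that $r\le|S|/2$. In either case, (S.7) shows that $p$ is listed.

From now on, let $S$ contain at least two groups. By Step 2, its list is not empty.

**Step 3: a long list gives a correct split.** Consider the pseudometric
$$d(k,l)=D^{-1}\sum_{p\in\mathcal A'(S)}|\mu_{(k)}(p)-\mu_{(l)}(p)|$$
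on the groups in $S$. By (E5), any two members of one group are joined. Also by (E5), an edge between $G_k$ and $G_l$ implies $d(k,l)\le2\pi_T$.

If the graph were connected, the triangle inequality would give $\sum_{k<l}d(k,l)\le K_0^3\pi_T$. But this sum is at least $\omega\pi_T/2$ by (S.8), and $\omega\to\infty$. Hence $S$ is split into two nonempty members of $\mathcal S$.

**Step 4: with a short list, all series are assigned within $K_0+1$ rounds.** Call $j\in S$ *regular* if $\|\zeta_j^0\|_S\le\sqrt{2\log n}+\pi_T/2$. By (E1) with $r=D$, at most $2D\cdot2D^5<D^7$ series are not regular.

Consider a round $s\le K_0+1$ that starts with more than $D^7$ unassigned series. It has a regular leader $i$, say in $G_k$. By (E6), every regular $j\in G_k$ satisfies (4.3) with this leader. After the round, $G_k$ therefore has no unassigned regular member, although it had one before.

This can happen at most $K_0$ times. So some round $s\le K_0+1\le\omega$ starts with at most $D^7$ unassigned series, and it makes all of them leaders.

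**Step 5: a short list gives a correct split.** Let $i\in G_k$ be a leader of round $s$, and let $j\in G_l\subseteq S$ with $l\ne k$. Suppose that at least one of the two groups is dominant. Then $p_{kl}$ is listed, and (S.7), (E4) and (E6) give
$$|Z_j^0(p_{kl})-Z_i^s(p_{kl})|\ge\sqrt{8\log n}+2\omega\pi_T-\sqrt{2\log n}-C\omega\lambda>\sqrt{2\log n}+\pi_T.$$
Thus $j$ is not assigned to $i$. In other words, a series belongs to a given dominant group if and only if its leader does.

By (E6), the profiles of two leaders from the same group are within $\pi_T$ of each other. By (E6), (S.7) and Step 2, the profile of a leader from a dominant group is more than $\pi_T$ away from that of any leader from another group. Every dominant group is therefore a connected component.

Any other component lies in the union of the non-dominant groups. Its size is less than $K_0|S|/D<|S|/K_0$, whereas a largest group has at least $|S|/K_0$ members. So a largest component is a true group, and $S$ is again split into two nonempty members of $\mathcal S$.

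By induction, the algorithm visits only members of $\mathcal S$. It splits each one that contains several groups and stops at each single group. Hence $\widehat{\mathcal G}=\mathcal G$. ∎

## S.4 Proof of Theorem 5.2(a)

Let $d=\lceil\beta\rceil-1$. On a fixed compact interval,
$$\|\psi\|_{C^d}\le C(\|\psi\|_2+[\psi]_\beta).\tag{S.9}$$
Indeed, $\psi$ is within $C[\psi]_\beta$ of its Taylor polynomial in $C^d$, and all norms on the polynomials of degree at most $d$ are equivalent. By the Arzelà–Ascoli theorem, any set on which the right-hand side of (S.9) is bounded is relatively compact in $C^d$.

**Lemma S.6.** *Define $A_{\beta,R}$ as in (5.2), with $[-R,R]$ in place of $\mathbb R$. Then $A_{\beta,R}\uparrow A_\beta\in(0,\infty)$ as $R\to\infty$. Moreover, the infimum in (5.2) is unchanged if $\psi$ is required to have compact support.*

**Proof.** A sufficiently wide smooth bump shows that $A_\beta<\infty$. The numbers $A_{\beta,R}$ increase with $R$ and are at most $A_\beta$. By (S.9) and a diagonal argument, near-minimizers for $R=1,2,\dots$ have a subsequence that converges locally in $C^d$. The limit $\psi$ is admissible in (5.2), and $\int\psi^2\le\lim_RA_{\beta,R}$ by Fatou's lemma. Hence $\lim_RA_{\beta,R}=A_\beta=\int\psi^2>0$.

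Applying (S.9) on unit intervals shows that $\psi,\dots,\psi^{(d)}$ are bounded on $\mathbb R$. Take a smooth, compactly supported $\chi$ with $0\le\chi\le1$ and $\chi(0)=1$. Leibniz's rule gives $[\psi\chi(\cdot/R)]_\beta\le1+o(1)$ as $R\to\infty$. A dilation by a factor $1+o(1)$ makes this function admissible, with squared norm at most $(1+o(1))A_\beta$. ∎

To prove the uniform statement, it suffices to verify (5.1) along an arbitrary sequence of models from $\mathcal M(\rho)$, where $\rho=(1+\delta)\rho^*$. Put $\ell=(\rho/(2L))^{1/\beta}$. Then $\ell\asymp(\Lambda/T)^{1/(2\beta+1)}$ and
$$T\rho^2\ell A_\beta/v=(1+\delta)^{2+1/\beta}\Lambda.$$
Fix $R$ such that $A_{\beta,R}\ge(1+\delta)^{-1/\beta}A_\beta$.

Given $k\ne l$, choose $x_0\in J$ and $\Delta=\pm(g_k-g_l)$ with $\Delta(x_0)\ge\rho$. The function $u\mapsto\Delta(x_0+\ell u)/\rho$ is admissible for $A_{\beta,R}$. The grid contains a window $[x,x+h)$ that covers $[x_0-R\ell,x_0+R\ell]$ and has $3R\ell\le h\le4R\ell$. Hence $F(u)=\Delta(x+hu)$, $u\in[0,1]$, satisfies
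$$h\|F\|_2^2\ge\rho^2\ell A_{\beta,R}\ge(1+\delta)^2v\Lambda/T,\qquad[F]_\beta\le(4R)^\beta\rho.$$

In particular, $\|F\|_2\ge c\rho$. By (S.9), $F/\|F\|_2$ lies in a fixed compact subset of the unit sphere of $L_2[0,1]$. The sets $\mathcal K_T$ increase and have a dense union, so they approximate this subset uniformly. Some $K\in\mathcal K_T$ therefore satisfies $\int KF\ge(1-o(1))\|F\|_2$.

For $p=(x,h,K)$, we have $v(p)\le v+O(1/n)$. The left-hand side of (5.1) is thus at least $(1+\delta-o(1))\sqrt\Lambda$. Since $\Lambda\to\infty$, we have $w_p\le\log T/(2\beta+1)$, and so $\Gamma_{kl}(p)\le\Lambda$. Finally, $\omega\pi_T=\omega^3\lambda=o(\sqrt\Lambda)$. Condition (5.1) holds with $\delta/2$ in place of $\delta$, and Theorem 5.1 applies. ∎

## S.5 Proof of Theorem 5.2(b)

We use independent uniform regressors, independent $N(0,v)$ errors that are independent of the regressors, and $\gamma_t=0$.

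Put $\rho=(1-\delta/2)\rho^*$ and $\ell=(\rho/(2L))^{1/\beta}$. Let $\psi$ be a compactly supported function that is admissible in (5.2). Choose $N\asymp1/\ell$ points $x_j\in J$ such that the bumps
$$\varphi_j(x)=\frac\rho2\,\psi\Big(\frac{x-x_j}\ell\Big)$$
have disjoint supports in $J$. By Lemma S.6, we can choose $\psi$ so that, for a fixed $\eta\in(0,1)$,
$$T\|\varphi_j\|_2^2/v\le(1-\eta)\Lambda/4.\tag{S.10}$$

The bumps satisfy $[\varphi_j]_\beta\le L$. They also satisfy (C4), because $[\varphi_j]_{1/2}\le L\ell^{\beta-1/2}[\psi]_{1/2}$. When $\pm\varphi_j$ serves as a regression function, we move its integral into $\alpha_i$. The two normalized curves then differ at $x_j$ by at least $\rho(1-O(\ell))\ge(1-\delta)\rho^*$.

By passing to subsequences, we may treat the two possible values of $\Lambda$ separately.

**Case 1: $\Lambda=8\log n$.** We use the Bayes argument familiar from Gaussian mixtures. Draw independent uniform signs $z_i$, and let $Y_{it}=z_i\varphi_1(X_{it})+\varepsilon_{it}$. W.h.p., both signs occur at least $n/3$ times, and the model then belongs to $\mathcal M((1-\delta)\rho^*)$.

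The Bayes error for a single sign is $b_T=\mathbb E\Phi(-V)$, where $V^2=\sum_t\varphi_1(X_{1t})^2/v$ and $\Phi$ is the standard normal distribution function. The map $y\mapsto\Phi(-\sqrt y)$ is convex and decreasing. Jensen's inequality and (S.10) give
$$nb_T\ge n\Phi\big(-\sqrt{2(1-\eta)\log n}\big)\to\infty.$$
The posterior distribution of the signs is a product measure, and a partition corresponds to at most two sign vectors. Any estimator therefore has average success probability at most $2(1-b_T)^n\to0$. Its maximal error probability over the class tends to $1$.

**Case 2: $\Lambda=4\log T/\{(2\beta+1)M\}$.** We mix over the location of the bump, as is done for supremum-norm testing in Dümbgen and Spokoiny (2001).

Fix a smooth curve $g_*$ with integral zero that does not vanish identically on $J$ and is small enough to satisfy the smoothness bounds. Give this curve to the series $i>2M$, of which there are at least $M$. Under $\mathbb P_0$, the first $2M$ series have the curve $0$. Under $\mathbb P_j$, $1\le j\le N$, the first $M$ series have regression function $\varphi_j$ and the next $M$ have $-\varphi_j$.

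All these models belong to $\mathcal M((1-\delta)\rho^*)$. The models $\mathbb P_1,\dots,\mathbb P_N$ share one partition, which differs from that of $\mathbb P_0$.

Under $\mathbb P_0$ and given the regressors $X$, the likelihood ratios are
$$\mathcal L_j=\frac{d\mathbb P_j}{d\mathbb P_0}=\exp(V_jW_j-V_j^2/2),\qquad V_j^2=\frac1v\sum_{i\le2M}\sum_{t\le T}\varphi_j(X_{it})^2.$$
Here the $W_j$ are standard normal, and they are independent because the supports are disjoint. Since $\log N\sim\log T/(2\beta+1)$, the bound (S.10) gives
$$\mathbb EV_j^2\le2(1-\eta+o(1))\log N.$$
Moreover, $\operatorname{Var}(V_j^2)\le C(\mathbb EV_j^2)^2/(T\ell)$. By Chebyshev's inequality and a union bound,
$$\mathbb P_0\Big(\max_jV_j^2>(2-\eta)\log N\Big)\le\frac C{T\ell^2}\le\frac C\Lambda\to0,$$
where the second inequality uses $\beta\ge1/2$.

For independent centred variables $S_j$ and $1\le r\le2$, the inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum_jS_j|^r\le2\sum_j\mathbb E|S_j|^r$. Apply it with $r=1+s$ and $s=\eta/2$. On the event $\{\max_jV_j^2\le(2-\eta)\log N\}$, we obtain
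$$\mathbb E_0\Big[\Big|\frac1N\sum_j\mathcal L_j-1\Big|^{1+s}\,\Big|\,X\Big]\le4N^{-s}\max_je^{s(1+s)V_j^2/2}\le4N^{-s^3}\to0.$$
Off this event, the conditional mean of $|N^{-1}\sum_j\mathcal L_j-1|$ is at most $2$. The total variation distance between $\mathbb P_0$ and $N^{-1}\sum_j\mathbb P_j$ therefore tends to zero.

For any estimator, the error probabilities under these two distributions consequently sum to at least $1-o(1)$. One of the models $\mathbb P_0,\dots,\mathbb P_N$ thus has error probability at least $1/2-o(1)$. ∎
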